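\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Liouville theorem in arbitrary cones]{The critical Liouville theorem and fundamental solutions for the fractional $p$-Laplacian in arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
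We prove that the inequality
$$(-\Delta_p)^s u\ge u^q\quad\text{in }\ \cC,\qquad q>0,$$
has a nontrivial nonnegative solution if and only if $q>p-1+sp/\beta^+$. Here $s\in(0,1)$, $p\in(1,\infty)$, $\cC\subset\Rn$ is any open cone whose complement has positive measure, and $-\beta^+$ is the degree of the singular fundamental solution of $\cC$. We also prove that both fundamental solutions of $\cC$ exist and are unique up to a factor. This settles three questions left open by Biswas and Quaas for $C^2$ cones. The same argument gives boundary limits of quotients of positive solutions, and uniqueness of Martin kernels, in Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}
In this article we find the exact range of the Liouville property for the fractional $p$-Laplacian in cones, endpoint included. Throughout, $N\ge2$ and $0<s<1<p<\infty$. A \emph{cone} is a nonempty open set $\cC\subset\Rn$ with $r\cC=\cC$ for all $r>0$ and $|\Rn\setminus\cC|>0$. It need not be connected or regular. The main result reads as follows.

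\begin{thm}\label{T1}
Let $\cC$ be a cone, let $\beta^+$ be the exponent given by Theorem~\ref{T2}, and set $q^*=p-1+sp/\beta^+$. If $0<q\le q^*$ and $R\ge0$, then every nonnegative weak solution of
\begin{equation}\label{LE}
(-\Delta_p)^s u\ge u^q\quad\text{in }\ \cC\cap\{|x|>R\}
\end{equation}
vanishes identically. If $q>q^*$, then \eqref{LE} with $R=0$ has a solution that is positive in $\cC$.
\end{thm}

The operator is
$$(-\Delta_p)^su(x)={\rm PV}\int_{\Rn}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,$$
and nonnegative always means nonnegative in $\Rn$. For open sets $\Omega,O\subset\Rn\setminus\{0\}$, let $\cH(\Omega,O)$ be the set of nonnegative weak solutions $u\not\equiv0$ of
$$(-\Delta_p)^su=0\ \text{ in }\ \Omega\cap O,\qquad u=0\ \text{ in }\ O\setminus\Omega$$
(see Definition~\ref{D1}). We put $\cH(\Omega)=\cH(\Omega,\Rn\setminus\{0\})$.

\begin{thm}\label{T2}
For every cone $\cC$ there are exponents $-\frac{sp}{p-1}<\beta^-<0<\beta^+<\frac{N}{p-1}$ and functions $\Phi^\pm\in\cH(\cC)$, homogeneous of degree $-\beta^\pm$. Every $u\in\cH(\cC)$ that is bounded near infinity is a multiple of $\Phi^+$. Every $u\in\cH(\cC)$ that is bounded near the origin is a multiple of $\Phi^-$.
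\end{thm}

Theorem~\ref{T2} follows from a result that needs no invariance under dilations. Write $A_r=\{r/2<|x|<2r\}$, fix $\kappa>0$, and consider the conditions
\begin{gather}
|A_r\setminus\Omega|\ge\kappa r^N,\label{E}\\
\Omega\cap A_r\ \text{ contains a ball of radius }3\kappa r.\label{I}
\end{gather}

\begin{thm}\label{T3}
Let $\Omega\subset\Rn\setminus\{0\}$ be an open set that satisfies \eqref{E} for all $r>0$ and \eqref{I} for all small $r$.
\begin{itemize}
\item[(i)] Up to a positive factor, exactly one function in $\cH(\Omega)$ is bounded near infinity.
\item[(ii)] Let $O$ be a punctured neighbourhood of the origin, and let $u,v\in\cH(\Omega,O)$ be bounded near the origin. Then $u(x)/v(x)$ has a finite positive limit as $x\to0$ in $\Omega$.
\end{itemize}
If instead \eqref{I} holds for all large $r$, then (i) and (ii) hold with the origin and infinity exchanged.
\end{thm}

\begin{rem}
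The closest earlier work is that of R.~Biswas and Quaas \cite{BQ}, on cones over $C^2$ spherical domains. They prove nonexistence for $q<q^*$ and existence for $q>q^*$, and they construct $\Phi^\pm$ when $p-1>sp$ or $p=2$. For $p\ne2$ they leave open the case $q=q^*$, the existence of $\Phi^\pm$ when $p-1\le sp$, and uniqueness. Theorems~\ref{T1} and \ref{T2} settle all three and remove the regularity assumption. Remark~\ref{R2} compares their notion of solution with ours.
\end{rem}

\begin{rem}
Theorem~\ref{T3} applies at every boundary point of a bounded Lipschitz domain. So each such point carries exactly one Martin kernel, up to a factor. Also, the quotient of two positive solutions that vanish outside the domain near a part of the boundary extends continuously to that part. In the half-space, $(x_N)_+^s$ is a solution \cite{IMS}. By Theorem~\ref{T2}, its multiples are the only nonnegative, locally bounded solutions that vanish outside the half-space.
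\end{rem}

For $s=1$, homogeneous $p$-harmonic functions in cones are studied in \cite{To,PV,GV}, and critical exponents in cones in \cite{KLM,AS}. Armstrong, Sirakov and Smart \cite{ASS} proved the analogue of Theorem~\ref{T2} for fully nonlinear equations. For $p$-harmonic functions, boundary limits of quotients in Lipschitz domains are due to Lewis and Nystr\"om \cite{LN}, and Hara \cite{Ha} recently obtained two-sided bounds in uniform domains.

In the nonlocal case the linear theory is well understood; see \cite{BB} for cones and \cite{Bo,BKK} for boundary limits and Martin kernels. Uniformly elliptic integral operators in cones are treated in \cite{NPQ}. For $p\neq2$, Liouville theorems in $\Rn$ were proved by Del Pezzo and Quaas \cite{DPQ} and, with gradient terms, by Bhakta, A.~Biswas and Sen \cite{BBS}. Nystr\"om \cite{Ny} proved boundary Harnack inequalities in Reifenberg flat domains, and Li and Wang \cite{LW} proved an interior strong comparison principle. To our knowledge, Theorem~\ref{T3} is new for $p\ne2$ even in Lipschitz domains.

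There are two obstacles. First, the barriers of a cone are not explicit, and they may have little regularity at the lateral boundary. So we cannot evaluate the operator pointwise on their perturbations. Second, the difference of two solutions solves a linear equation whose kernel has no uniform bounds.

Our strategy comes from \cite{BBS}. There a lower bound $u\gtrsim|x|^{-\sigma}$ is inserted into the nonlinearity, comparison with a barrier returns a smaller exponent, and the step is repeated. For \eqref{LE} this step is $\sigma\mapsto(q\sigma-sp)/(p-1)$, and the first available exponent is $\beta^+$. When $q=q^*$, this exponent is a fixed point and the scheme stalls. We therefore run the scheme on the factor in front of the barrier, and prove
$$u\ge m\Phi^+\ \text{ for }|x|>r\quad\Longrightarrow\quad u\ge(1+\eps)m\Phi^+\ \text{ for }|x|>\Lambda r,$$
with $\eps$ and $\Lambda$ fixed. Repeating this does lower the exponent, which gives a contradiction. Applied to two solutions, the same step makes the oscillation of their quotient decay. This way of reaching a critical exponent, and of proving uniqueness, follows \cite{AS,ASS} in outline.

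The main new tool is Lemma~\ref{strict}, a quantitative strict comparison principle that holds up to the boundary of any open set. It is also proved by a self-improving lower bound: $v\ge u-\omega$ implies $(1+\omega)v\ge u-\omega^2$ in a slightly smaller set. Each step is a De Giorgi argument in which a concave perturbation of $v$ makes up for the missing kernel bounds. A gain from concavity is also used, pointwise, in \cite{BQ}. The iteration over shrinking sets is in the spirit of \cite{BaBu,DS}. Creating a source term by changing a function far away is a known device; see \cite{IMS,RS}.

\begin{rem}Some questions remain. We obtain no H\"older rate for the limits in Theorem~\ref{T3}. We do not treat cones whose complement is a null set. It would also be interesting to replace $u^q$ by a general $f(u)$ and to find a sharp integral condition on $f$.
\end{rem}

Section~\ref{S2} contains the basic estimates and the comparison principle. In Section~\ref{S3} we prove the key improvement lemma and Theorems~\ref{T2} and \ref{T3}. Theorem~\ref{T1} is proved in Section~\ref{S4}.

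\section{Preliminary}\label{S2}
We write $\cL=(-\Delta_p)^s$, $J(t)=|t|^{p-2}t$, $Dw=w(x)-w(y)$, and
$$K(x,y)=|x-y|^{-N-sp},\qquad \varrho(x)=(1+|x|)^{-N-sp},\qquad \vartheta=\min\{1,p-1\}.$$
Note that $J$ is $\vartheta$-H\"older continuous on bounded sets. We also set
$$T(w)=\Big(\int_{\Rn}|w|^{p-1}\varrho\Big)^{\frac1{p-1}},\qquad \cE(w,\psi)=\frac12\iint J(Dw)\,D\psi\,K\,dx\,dy.$$
Let $X(U)$ be the set of $w\in W^{s,p}_{\rm loc}(U)$ with $T(w)<\infty$, and let $W^{s,p}_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\Rn)$. Inequalities between functions hold almost everywhere, and suprema are essential suprema.

\begin{defi}\label{D1}
We write $\cL w\ge f$ in $U$ if $w\in X(U)$ and $\cE(w,\psi)\ge\int f\psi$ for all $0\le\psi\in C_c^\infty(U)$. The relations $\cL w\le f$ and $\cL w=f$ are defined in the same way. We say that $w$ \emph{vanishes outside $\Omega$ in $U$} if $\eta w\in W^{s,p}_0(\Omega)$ for every $\eta\in C^\infty_c(U)$. This is the meaning of ``$w=0$ in $U\setminus\Omega$''.
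\end{defi}

\begin{rem}\label{R2}
The paper \cite{BQ} works with continuous viscosity solutions. For continuous functions the viscosity and weak notions agree; see \cite{KKL,BM} and \cite[Section~2.2]{BQ}. A continuous nonnegative solution that is zero in $U\setminus\Omega$ also vanishes there in our sense, by the Caccioppoli inequality for $(u-k)_+$ as $k\downarrow0$. Conversely, in a $C^2$ cone our $\Phi^\pm$ are continuous in $\Rn\setminus\{0\}$, by Lemma~\ref{decay} applied at the lateral boundary points. Hence our exponents are those of \cite{BQ}, by Theorems 1.1(c) and 1.3(c) there.
\end{rem}

We use two standard facts about test functions without further comment. If $\psi\in W^{s,p}(\Rn)$ and $0\le\psi\le\zeta$ for some $\zeta\in W^{s,p}_0(\Omega)$, then $\psi\in W^{s,p}_0(\Omega)$. If $w\in X(U)$ and $f\in L^\infty_{\rm loc}(U)$, then an inequality between $\cL w$ and $f$ in $\Omega\cap U$ may be tested with any $0\le\psi\in W^{s,p}_0(\Omega)$ that has compact support in $U$.

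Let $w,\tilde w\in X(U)$, and let $\psi\in W^{s,p}(\Rn)$ have compact support in $U$ and vanish on $\{\tilde w\neq w\}$. The definition of $\cE$ gives
\begin{equation}\label{mod}
\cE(\tilde w,\psi)=\cE(w,\psi)+\int\psi(x)\int\big[J(w(x)-\tilde w(y))-J(w(x)-w(y))\big]K\,dy\,dx.
\end{equation}
The weak comparison principle takes the following form.

\begin{lemma}\label{comp}
Let $u,v\in X(U)$, and let $\psi=(u-v)_+$ have compact support in $U$. If $\cE(u,\psi)\le\cE(v,\psi)$, then $\psi=0$.
\end{lemma}
\begin{proof}
We have $(J(Du)-J(Dv))D\psi\ge0$, with strict inequality where $D\psi\ne0$. So $\psi$ is constant, hence zero.
\end{proof}

We recall the interior theory from \cite{DKP,Co}.

\begin{thm}\label{DKP}
If $u\ge0$ and $\cL u\le a$ in $B_{2r}(z)$ for a constant $a\ge0$, then
$$\sup_{B_r(z)}u\le C\Big(r^{-N}\int_{B_{2r}(z)}u^p\Big)^{\frac1p}+C\Big(r^{sp}\int_{|y-z|>r}u(y)^{p-1}K(z,y)\,dy+r^{sp}a\Big)^{\frac1{p-1}},$$
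with $C=C(N,s,p)$. Solutions of $\cL u=0$ are continuous.
\end{thm}

\begin{lemma}\label{bound}
Let $\Omega$ and $U$ be open sets.
\begin{itemize}
\item[(i)] Let $u\ge0$ vanish outside $\Omega$ in $U$, and let $\cL u\le a$ in $\Omega\cap U$ for a constant $a\ge0$. Then $\cL u\le a$ in $U$, and for $U'\Subset U$,
$$\|u\|_{L^\infty(U')}+\|u\|_{W^{s,p}(U')}\le C(N,s,p,U,U')\big(T(u)+a^{\frac1{p-1}}\big).$$
\item[(ii)] Let $w_j$ vanish outside $\Omega$ in $U$. Suppose that, for each $U'\Subset U$, the sequence is bounded in $L^\infty(U')\cap W^{s,p}(U')$ for large $j$. If $w_j\to w$ a.e.\ and $T(w_j-w)\to0$, then $w$ vanishes outside $\Omega$ in $U$, and $\cE(w_j,\psi)\to\cE(w,\psi)$ for $\psi\in C_c^\infty(U)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $0\le\phi\in C_c^\infty(U)$ and $m_k=\min\{u/k,1\}$. If $u(x)>u(y)$, then $D(\phi m_k)\ge m_k(x)D\phi$. Testing with $\phi m_k$ and letting $k\downarrow0$ gives $\cE(u,\phi)\le a\int\phi$. Now apply Theorem~\ref{DKP} on small balls. The tail is at most $Cr^{-N/(p-1)}T(u)$. By Young's inequality, the first term is at most $\eps\sup_{B_{2r}(z)}u+C_\eps r^{-N/(p-1)}T(u)$. The usual absorption argument gives the $L^\infty$ bound. Testing with $\eta^pu$, for a cut-off function $\eta$, then gives the $W^{s,p}$ bound.

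(ii) The space $W_0^{s,p}(\Omega)$ is weakly closed. Take $\supp\psi\subset U'\Subset U$. The functions $J(Dw_j)$ are bounded in $L^{p/(p-1)}(U'\times U',K\,dx\,dy)$ and converge a.e., hence weakly. The remaining part of $\cE(w_j,\psi)$ converges because $T(w_j-w)\to0$.
\end{proof}

The next lemma is a quantitative strong maximum principle.

\begin{lemma}\label{pos}
Let $Q_1\Subset Q_2$ be concentric balls. If $w\ge0$ and $\cL w\ge a$ in $Q_2$ for a constant $a\ge0$, then
$$w\ge c\big(T(w)+a^{\frac1{p-1}}\big)\quad\text{in }\ Q_1.$$
Here $c>0$ depends only on $N,s,p$, the radii, and a bound for the distance from the centre to the origin.
\end{lemma}
\begin{proof}
Take a concentric ball $Q_1\Subset Q_3\Subset Q_2$, and let $\tau\in W^{s,p}_0(Q_3)$ solve $\cL\tau=1$ in $Q_3$. By \cite[Section~4]{IMS}, $\tau$ is bounded and $\inf_{Q_1}\tau>0$. Lemma~\ref{comp} gives $w\ge a^{1/(p-1)}\tau$.

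For the other term we may assume $T(w)=1$. Fix $\ell>0$ with $(2\ell)^{p-1}\int\varrho=\frac12$, so that $\int_{\{w>2\ell\}}w^{p-1}\varrho\ge\frac12$. Put $\tilde w=\min\{w,\ell\}$ and $\psi=(\eps\tau-\tilde w)_+$, where $\eps\sup\tau\le\ell$. Then $\psi=0$ on $\{w\ge\ell\}$. The bracket in \eqref{mod} is nonnegative, and it is at least $c\,w(y)^{p-1}$ when $w(x)<\ell$ and $w(y)>2\ell$. Since $K(x,y)\ge c\varrho(y)$ for $x\in Q_2$, we get $\cE(\tilde w,\psi)\ge c\int\psi\ge\cE(\eps\tau,\psi)$ for small $\eps$. Hence $w\ge\eps\tau$ by Lemma~\ref{comp}.
\end{proof}

We now turn to the strict comparison principle. In the next two lemmas $\Omega$ is an arbitrary open set and $U$ is a bounded open set. We write $U^h=\{x:\dist(x,\Rn\setminus U)>h\}$.

\begin{lemma}\label{step}
For $\gamma>0$ there is $\omega_0\in(0,1)$, depending only on $N,s,p,\gamma$ and an upper bound for $|U|$, with the following property. Let $0<\omega\le\omega_0$, let $u,v\in X(U)$, and let $u$ vanish outside $\Omega$ in $U$. Suppose that
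$$0\le u\le1,\qquad v\ge0,\qquad u\le v+\omega\quad\text{in }\ \Rn,$$
and that, for some $0\le f\in L^\infty(U)$,
$$\cL u\le f,\qquad \cL v\ge(f+\gamma)\one_{\{v<u\}}\quad\text{in }\ \Omega\cap U.$$
Then $u\le(1+\omega)v+\omega^2$ in $U^h$, where $h=\omega^{\vartheta/(2sp)}$.
\end{lemma}
\begin{proof}
Put $\Psi(t)=t+\omega(1-e^{-t})$, $g=(\Psi')^{p-1}$ and $V=\Psi(v)$. Then $1\le\Psi'\le2$ on $[0,\infty)$ and $v\le V\le(1+\omega)v$. For $k\ge0$ and $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$, define
$$W=(u-V-k)_+,\qquad \psi=\eta^pW,\qquad Z=\eta W^{1+1/p}.$$
We have $W\le\min\{u,\omega\}$ in $\Rn$, and $v<u\le1$ wherever $W>0$.

\smallskip
\noindent\emph{Step 1: a Caccioppoli inequality.} We claim that
\begin{equation}\label{cacc}
\gamma\int\eta^pW+c\,\omega\iint|DZ|^pK\le C\omega^\vartheta\|\nabla\eta\|_\infty^{sp}\int_{\supp\eta}W.
\end{equation}
Both $\psi$ and $g(v)\psi$ lie in $W^{s,p}(\Rn)$ and are at most $C\eta u$, so they are admissible test functions. Since $g\ge1$,
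\begin{equation}\label{G}
\frac12\iint G\,K\le-\gamma\int\psi,\qquad\text{where }\ G=J(Du)D\psi-J(Dv)D(g(v)\psi).
\end{equation}
It is therefore enough to prove the pointwise inequality
\begin{equation}\label{pt}
G\ge c\,\omega|DZ|^p-C\omega^\vartheta\min\{W(x),W(y)\}\,|D\eta|^p.
\end{equation}
Indeed, $D\eta=0$ unless $x$ or $y$ lies in $\supp\eta$, and $\int|D\eta|^pK\,dy\le C\|\nabla\eta\|_\infty^{sp}$.

Let $a\in[0,1]$ and $b\ge0$ with $a\ne b$. The difference quotient $m$ of $\Psi$ between $a$ and $b$ lies in $[1,2]$. Moreover $m-\Psi'(a)$ has the sign of $a-b$, and its modulus is at least $c\,\omega\min\{|a-b|,1\}$. Therefore
$$J(\Psi(a)-\Psi(b))-g(a)J(a-b)=\big(m^{p-1}-g(a)\big)J(a-b)\ge c_1\omega\min\{|a-b|,1\}^p.$$
Put $F=J(Du)-J(DV)$ and $\xi=\min\{|Dv|,1\}$. We multiply the last inequality for $(a,b)=(v(x),v(y))$ by $\psi(x)$, do the same with $x$ and $y$ exchanged, and add. This gives
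$$G\ge F\,D\psi+c_1\omega(\psi(x)+\psi(y))\xi^p.$$
By symmetry we may assume $W(x)\ge W(y)$. We may also assume $W(x)>0$, since otherwise both sides of \eqref{pt} vanish. Write
$$d=DW,\qquad w=W(y),\qquad e=|D\eta|,\qquad \eta_x=\eta(x).$$
Then $Du-DV\ge d\ge0$, so $F\ge0$. From $D\psi=\eta_x^pd+w\,D(\eta^p)$ we get
\begin{equation}\label{err}
F\,D\psi\ge\eta_x^pFd-C_1Fw\,\eta_x^{p-1}e-C_1Fw\,e^p.
\end{equation}
The last two terms occur only if $w>0$. In that case $Du-DV=d\le\omega$ and $|DV|\le2\xi$, so
$$F\le Cd^{p-1}\ \text{ if }p\le2,\qquad F\le C(d^{p-1}+d\,\xi^{p-2})\ \text{ if }p>2.$$
In particular $C_1Fwe^p\le C\omega^\vartheta we^p$.

Consider the middle term of \eqref{err}. If $C_1we\le\frac12\eta_xd$, it is at most $\frac12\eta_x^pFd$ in modulus. Otherwise $\eta_xd\le C\omega e$. Then it is at most $C\omega^\vartheta we^p$ when $p\le2$. When $p>2$, Young's inequality and $w\eta_x^p\le\psi(x)$ bound it by
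$$C\omega w\big(e^p+e^2(\eta_x\xi)^{p-2}\big)\le C\omega we^p+\tfrac{c_1}2\omega\psi(x)\xi^p.$$
In all cases,
\begin{equation}\label{G2}
G\ge\tfrac12\eta_x^pFd+\tfrac{c_1}2\omega\psi(x)\xi^p-C\omega^\vartheta we^p.
\end{equation}

If $d\ge4|DV|$, then $F\ge J(DV+d)-J(DV)\ge cd^{p-1}$. If not, then $d\le8\xi$. Hence $d^p\le C(Fd+\xi^p)$. Since $W\le1$, it follows that
$$\omega|DZ|^p\le C\omega\psi(x)d^p+C\omega we^p\le C\big(\eta_x^pFd+\omega\psi(x)\xi^p+\omega^\vartheta we^p\big).$$
Together with \eqref{G2}, this proves \eqref{pt}, and so \eqref{cacc}.

\smallskip
\noindent\emph{Step 2: De Giorgi iteration.} For $j\ge0$ let
$$U_j=U^{h(1-2^{-j})},\qquad k_j=\omega^2(1-2^{-j}),\qquad Y_j=\int_{U_j}(u-V-k_j)_+.$$
Use \eqref{cacc} with $k=k_{j+1}$ and with $\eta\in C_c^\infty(U_j)$ such that $\eta=1$ on $U_{j+1}$ and $|\nabla\eta|\le C2^j/h$. Since $h^{sp}=\omega^{\vartheta/2}$, the first term of \eqref{cacc} gives
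\begin{equation}\label{Ya}
Y_{j+1}\le C^{j+1}\omega^{\vartheta/2}Y_j.
\end{equation}
The function $Z$ vanishes outside $E=U_j\cap\{W>0\}$, and $|E|\le2^{j+1}\omega^{-2}Y_j$. For every $x$ we have $\int_{\Rn\setminus E}K(x,y)\,dy\ge c|E|^{-sp/N}$. Hence $\int Z^p\le C|E|^{sp/N}\iint|DZ|^pK$. By H\"older's inequality and the second term of \eqref{cacc},
\begin{equation}\label{Yb}
Y_{j+1}\le|E|^{\frac p{p+1}}\Big(\int Z^p\Big)^{\frac1{p+1}}\le C^{j+1}\omega^{-C_2}Y_j^{1+\mu},\qquad \mu=\frac{sp}{N(p+1)}.
\end{equation}
Fix $t\in(0,1)$ with $(1-t)\vartheta/2-tC_2\ge\vartheta/4$. Multiplying \eqref{Ya} to the power $1-t$ by \eqref{Yb} to the power $t$, we find
$$Y_{j+1}\le C^{j+1}\omega^{\vartheta/4}Y_j^{1+t\mu}.$$
Since $Y_0\le|U|$, this forces $Y_j\to0$ once $\omega$ is small. Thus $u\le V+\omega^2$ in $U^h$.
\end{proof}

\begin{lemma}\label{strict}
Let $U'\Subset U$, $\gamma>0$ and $L\ge1$. There is $\eps>0$, depending only on $N,s,p,\gamma,L,|U|$ and $\dist(U',\Rn\setminus U)$, with the following property. Let $\theta\in[0,1]$, let $u,v\in X(U)$, and let $u$ vanish outside $\Omega$ in $U$. Suppose that $0\le u\le L$ and $v\ge\theta u$ in $\Rn$, and that, for some $0\le f\in L^\infty(U)$,
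$$\cL u\le f,\qquad \cL v\ge(2^{p-1}f+\gamma)\one_{\{v<2u\}}\quad\text{in }\ \Omega\cap U.$$
Then $v\ge(\theta+\eps)u$ in $U'$.
\end{lemma}
\begin{proof}
Let $\eps\le\frac12$, and put
$$u_1=\frac{\theta+2\eps}{8L}\,u,\qquad v_1=\frac v{8L},\qquad \omega_1=\frac\eps4,\qquad U_1=U.$$
Then $0\le u_1\le1$ and $u_1\le v_1+\omega_1$. With $f_1=(4L)^{1-p}f$ and $\gamma_1=(8L)^{1-p}\gamma$, we have $\cL u_1\le f_1$ and $\cL v_1\ge(f_1+\gamma_1)\one_{\{v_1<u_1\}}$ in $\Omega\cap U$. With $h_n=\omega_n^{\vartheta/(2sp)}$, define
$$\omega_{n+1}=\omega_n^2,\quad v_{n+1}=(1+\omega_n)v_n,\quad u_{n+1}=\min\{u_n,v_{n+1}+\omega_{n+1}\},\quad U_{n+1}=U_n^{2h_n}.$$
For every $n$ we have $u_n\le v_n+\omega_n$ and $0\le u_n-u_{n+1}\le\omega_n$ in $\Rn$. We also have $\cL v_n\ge(f_1+\gamma_1)\one_{\{v_n<u_n\}}$ in $\Omega\cap U$.

We claim that, for small $\eps$ and all $n$,
\begin{equation}\label{ind}
u_n=u_1\ \text{ in }U_n,\qquad \cL u_n\le f_1+C\sum_{i<n}\omega_i^{\vartheta/2}\le f_1+\frac{\gamma_1}2\ \text{ in }\Omega\cap U_n.
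\end{equation}
Assume this for some $n$. Lemma~\ref{step}, with $f_1+\gamma_1/2$ and $\gamma_1/2$ in place of $f$ and $\gamma$, shows that $u_{n+1}=u_n$ in $U_n^{h_n}$. By \eqref{mod}, passing from $u_n$ to $u_{n+1}$ increases the right-hand side in $U_{n+1}$ by at most $C\omega_n^\vartheta h_n^{-sp}=C\omega_n^{\vartheta/2}$. This proves \eqref{ind}.

For small $\eps$ the sum $\sum2h_n$ is less than $\dist(U',\Rn\setminus U)$, so $U'\subset U_n$ for all $n$. Hence $u_1\le v_n+\omega_n$ in $U'$. Since $\prod(1+\omega_n)=(1-\omega_1)^{-1}$, letting $n\to\infty$ gives
$$v\ge(1-\eps/4)(\theta+2\eps)u\ge(\theta+\eps)u\quad\text{in }\ U'.\qedhere$$
\end{proof}

\section{Proofs of Theorems~\ref{T2} and \ref{T3}}\label{S3}
We treat infinity and the origin together. For $r,t>0$ we set
\begin{align*}
&\text{Case $+$:}&&O_r=\{|x|>r\},&&w^t(x)=w(tx),\\
&\text{Case $-$:}&&O_r=\{0<|x|<1/r\},&&w^t(x)=w(x/t).
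\end{align*}
In both cases $O_r$ shrinks as $r$ grows, and $A_1=O_{1/2}\setminus\overline{O_2}$. If $w$ solves the homogeneous equation in $\Omega\cap O_R$, then $w^t$ solves it in $\Omega^t\cap O_{R/t}$, where $\Omega^t$ is the corresponding dilate of $\Omega$. For $a<b$ we have
\begin{equation}\label{ker}
K(x,y)\le C(a,b)\varrho(x)\varrho(y)\quad\text{for }x\in O_b,\ y\notin O_a\cup\{0\}.
\end{equation}

In this section $\Omega$ satisfies \eqref{E} for all $r>0$. This condition is invariant under dilations, and it gives
\begin{equation}\label{kill}
\int_{A_{|x|}\setminus\Omega}K(x,y)\,dy\ge c|x|^{-sp}\ge c\varrho(x).
\end{equation}
Constants may depend on $N,s,p,\kappa$, but not otherwise on $\Omega$. We call $\Omega$ \emph{fat between $a$ and $b$} if \eqref{I} holds whenever $A_r\subset O_a\setminus O_b$. We let $\cS_R$ be the set of $u\in\cH(\Omega,O_R)$ that are bounded in $O_r$ for some $r$. Such functions are positive and continuous in $\Omega\cap O_R$, by Lemma~\ref{pos} and Theorem~\ref{DKP}.

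The first lemma says that distant scales contribute little to the tail.

\begin{lemma}\label{tight}
Let $0<\delta\le\frac14$, and let $\Omega$ be fat between $\delta$ and $2$. If $w\ge0$ and $\cL w\ge0$ in $\Omega\cap O_\delta\setminus\overline{O_2}$, then
$$\int_{\Rn\setminus O_\delta}w^{p-1}\varrho\le C\delta^\nu T(w)^{p-1},$$
where $C$ and $\nu>0$ do not depend on $\delta$.
\end{lemma}
\begin{proof}
Let $H(r)$ be the integral of $w^{p-1}\varrho$ over $\Rn\setminus O_r$, and let $2\delta\le r\le1$. By Lemma~\ref{pos}, $w^r\ge cT(w^r)$ on a ball of radius $\kappa$ in $A_1$. Hence
$$\int_{A_1}(w^r)^{p-1}\varrho\ge c\int_{\Rn\setminus O_{1/2}}(w^r)^{p-1}\varrho.$$
On $\Rn\setminus O_2$, the dilated weight $\varrho^r$ is comparable to $\varrho$ in Case $+$ and to $r^{N+sp}\varrho$ in Case $-$. A change of variables therefore gives $H(2r)-H(r/2)\ge cH(r/2)$. Iterating from $r=2\delta$ proves the lemma.
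\end{proof}

\begin{lemma}\label{decay}
Let $\delta>0$, let $u\ge0$ vanish outside $\Omega$ in $O_{\delta/8}$, and let $\cL u\le0$ in $\Omega\cap O_{\delta/8}$. If $u$ is bounded in some $O_r$, then
$$\lim_{r\to\infty}\sup_{O_r}u=0\qquad\text{and}\qquad\sup_{O_\delta}u\le C(\delta)T(u).$$
\end{lemma}
\begin{proof}
Suppose that the limit is $\ell>0$. Let $U=\{\frac14<|x|<4\}$ and $v_t=\one_{\Omega^t\cup U}$. By \eqref{E} with $r=8$, there is $\gamma>0$ such that $\cL v_t\ge2\gamma$ in $U$ for all $t$. Let $\eps$ be given by Lemma~\ref{strict} for $U$, $U'=A_1$, $\gamma$ and $L=1$. Choose $r>\delta$ with $u\le\ell'=(1+\eps/2)\ell$ in $O_r$, and put $u_t=u^t\one_{O_{r/t}}/\ell'$. Then $u_t\le v_t$ in $\Rn$. For large $t$, \eqref{mod} and \eqref{ker} give
$$\cL u_t\le C\int_{\Rn\setminus O_{r/t}}\big(1+(u^t/\ell')^{p-1}\big)\varrho\quad\text{in }\ \Omega^t\cap U.$$
The right-hand side is $O(t^{-N})$ in Case $+$ and $O(t^{-sp})$ in Case $-$. So Lemma~\ref{strict}, with $\theta=1$, gives $u^t\le\ell'/(1+\eps)<\ell$ in $A_1$ for all large $t$. This contradicts the definition of $\ell$.

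For the second claim, Lemma~\ref{bound} gives $u\le C(\delta)T(u)$ in $O_{\delta/4}\setminus O_{4\delta}$. Let $k>C(\delta)T(u)$ and $\psi=(u-k)_+\one_{O_\delta}$. By the first claim, $\psi$ has compact support in $O_\delta$, so it is a test function.

If $x,y\in O_{\delta/4}$, then $J(Du)D\psi\ge0$. If in addition $y\notin\Omega$, then $J(Du)D\psi\ge k^{p-1}\psi(x)$. If $y\notin O_{\delta/4}$, then $J(Du)D\psi\ge-u(y)^{p-1}\psi(x)$. From \eqref{ker} and \eqref{kill} we obtain
$$0\ge\cE(u,\psi)\ge\big(ck^{p-1}-C'(\delta)T(u)^{p-1}\big)\int\psi\varrho.$$
Thus $\psi=0$ when $k$ exceeds a suitable multiple of $T(u)$.
\end{proof}

We come to the key lemma, which improves a lower bound. In it, $Q\subset Q'$ are the balls of radii $\kappa$ and $2\kappa$ concentric with a given ball of radius $3\kappa$ in $\Omega\cap A_1$.

\begin{lemma}\label{key}
For every $b>0$ there are $\delta\in(0,\frac14]$ and $\eps>0$ with the following property. Let $\Omega$ be fat between $\delta$ and $2$, let $\theta\in[0,1]$, and let $u\in\cS_{\delta/8}$ with $T(u)=1$. Let $0\le v\in X(O_{1/2})$ satisfy
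$$\cL v\ge0\ \text{ in }\ \Omega\cap O_{1/2},\qquad v\ge\theta u\ \text{ in }\ O_\delta.$$
Assume one of the conditions
\begin{itemize}
\item[(a)] $|Q\cap\{v\ge\theta u+b\}|\ge b$;
\item[(b)] $\cL v\ge b$ in $Q'$.
\end{itemize}
Then $v\ge(\theta+\eps)u$ in $O_5$.
\end{lemma}
\begin{proof}
Put $\hat u=u\one_{O_\delta}$. By Lemma~\ref{decay}, $\hat u\le L$ for some $L=L(\delta)\ge1$, and $u\le C_0$ in $O_{1/2}$ with $C_0$ independent of $\delta$. We may assume that the exponent in Lemma~\ref{tight} satisfies $\nu\le\min\{N,sp\}$. Then \eqref{mod}, \eqref{ker} and that lemma give
\begin{equation}\label{uhat}
\cL\hat u\le C\varrho\int_{\Rn\setminus O_\delta}(C_0^{p-1}+u^{p-1})\varrho\le C_1\delta^\nu\varrho\quad\text{in }\ \Omega\cap O_{1/2},
\end{equation}
with $C_1$ independent of $\delta$.

\smallskip
\noindent\emph{Case} (a). Let $\hat v=\theta u$ in $Q$ and $\hat v=v$ elsewhere. Then $\theta\hat u\le\hat v\le v$ in $\Rn$, so the bracket in \eqref{mod}, written for $v$ and $\hat v$, is nonnegative. Suppose that $x\in O_4$ satisfies $v(x)<2u(x)$ and that $y\in Q$ satisfies $v(y)\ge\theta u(y)+b$. Then the bracket is at least
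$$\min_{|z|\le2C_0}\big(J(z)-J(z-b)\big)>0.$$
Also $K(x,y)\ge c\varrho(x)$ for $y\in Q$. So there is $\gamma=\gamma(b)>0$, independent of $\delta$, such that
\begin{equation}\label{vhat}
\cL\hat v\ge2\gamma\varrho\,\one_{\{v<2u\}}\quad\text{in }\ \Omega\cap O_4.
\end{equation}
Fix $\delta$ with $2^{p-1}C_1\delta^\nu\le\gamma$. Apply Lemma~\ref{strict} to $\hat u$ and $\hat v$, with $U=O_4\setminus\overline{O_8}$, $U'=O_5\setminus\overline{O_7}$, $f=2^{1-p}\gamma\varrho$, and $\gamma\inf_U\varrho$ in place of $\gamma$. It gives $v\ge(\theta+\eps)u$ in $U'$ for all small $\eps\in(0,1)$.

It remains to extend this to $O_5$. Let $u'=(\theta+\eps)\hat u$ in $O_5$ and $u'=\theta\hat u$ elsewhere. Then $u'\le\hat v$ outside $O_7$. The function $u'$ differs from $(\theta+\eps)\hat u$ only outside $O_5$, and by at most $\eps L$. By \eqref{uhat}, \eqref{mod} and \eqref{ker},
$$\cL u'\le\gamma\varrho+C(L)\eps^\vartheta\varrho\le2\gamma\varrho\quad\text{in }\ \Omega\cap O_6,$$
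after decreasing $\eps$. Let $k>0$. By Lemma~\ref{decay}, $\psi=(u'-\hat v-k)_+$ has compact support in $O_6$. It is at most $2u$, and it vanishes outside $\{v<2u\}$. So \eqref{vhat} gives $\cE(u',\psi)\le\cE(\hat v+k,\psi)$, and $\psi=0$ by Lemma~\ref{comp}. Letting $k\downarrow0$ completes this case.

\smallskip
\noindent\emph{Case} (b). Choose $\delta_1\le\frac14$ with $2^{p-1}C_1\delta_1^\nu\le b/2$. By \eqref{uhat}, Lemma~\ref{strict} applies to $u\one_{O_{\delta_1}}$ and $v$, with $U=Q'$, $U'=Q$ and $\gamma=b/2$. Together with Lemma~\ref{pos}, it gives $v\ge(\theta+\eps_1)u\ge\theta u+c\eps_1$ in $Q$. So (a) holds with $b_1=\min\{c\eps_1,|Q|\}$ in place of $b$. The hypotheses of the lemma only get stronger as $\delta$ decreases. We may therefore take the smaller of $\delta_1$ and the $\delta$ that Case (a) provides for $b_1$.
\end{proof}

Iterating Lemma~\ref{key} makes the oscillation of a quotient small. For $u,v\in\cS_R$ and $r\ge R$, let $M(r)$ and $m(r)$ be the supremum and the infimum of $u/v$ over $\Omega\cap O_r$.

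\begin{lemma}\label{osc}
For every $\sigma>0$ there is $\Lambda>1$ such that, if $\Omega$ is fat between $R$ and $\Lambda R$ and $u,v\in\cS_R$, then
$$0<M(\Lambda R)\le(1+\sigma)\,m(\Lambda R)<\infty.$$
\end{lemma}
\begin{proof}
We apply Lemma~\ref{key} in dilates $\Omega^t$. By Lemma~\ref{pos}, both $u^t/T(u^t)$ and $v^t/T(v^t)$ are at least $c_0>0$ on the corresponding ball $Q$.

Let $\delta_0,\eps_0$ be given by Lemma~\ref{key} for $b=\min\{c_0,|Q|\}$, and take $t=8R/\delta_0$. We use condition (a) with $\theta=0$ for these two functions, in both orders. At $r=40R/\delta_0$ this gives
$$0<M(r)\le\eps_0^{-2}m(r)<\infty.$$

Next let $\delta,\eps$ correspond to $b=\min\{c_0(\sqrt{1+\sigma}-1),|Q|/2\}$. Suppose that $r\ge40R/\delta_0$ and that $M=M(r)$ and $m=m(r)$ satisfy $M>(1+\sigma)m$. Take $t=r/\delta$. On at least half of $Q$ we have either $u^t\le\sqrt{Mm}\,v^t$ or $u^t\ge\sqrt{Mm}\,v^t$.

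In the first case $Mv^t\ge\sqrt{1+\sigma}\,u^t$ on that half, and $Mv^t\ge u^t$ in $O_\delta$. Lemma~\ref{key}(a), with $\theta=1$, applies to $u^t/T(u^t)$ and $Mv^t/T(u^t)$. It gives $M(5t)\le M/(1+\eps)$. In the second case it applies to $v^t/T(v^t)$ and $u^t/(mT(v^t))$, and it gives $m(5t)\ge(1+\eps)m$.

Either way, the nonincreasing ratio $M(r)/m(r)$ drops by the factor $1+\eps$ when $r$ is replaced by $5r/\delta$. Choose $n$ with $(1+\eps)^n\ge\eps_0^{-2}$. Then $\Lambda=(40/\delta_0)(5/\delta)^n$ has the required property. Fatness was used only between $R$ and $\Lambda R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that \eqref{I} holds for all small $r$. Part (ii) follows from Lemma~\ref{osc} in Case $-$, applied for large $R$ and every $\sigma$. Uniqueness in (i) follows from Lemma~\ref{osc} in Case $+$, by letting first $R\to0$ and then $\sigma\to0$. If \eqref{I} holds for all large $r$, we exchange the two cases.

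It remains to prove existence in (i). We work in Case $+$ if \eqref{I} holds for small $r$, and in Case $-$ if it holds for large $r$. After a dilation, $\Omega$ is fat between $\delta$ and $2$ for every $\delta$. Let $D_j=\Omega\cap\{1/j<|x|<j\}$. For large $j$, let $w_j\in W^{s,p}_0(D_j)$ solve
$$\cL w_j=\lambda_j\one_{\Rn\setminus O_{4/j}}\quad\text{in }\ D_j.$$
By \eqref{I}, the set $D_j\setminus O_{4/j}$ has positive measure. So $w_j\ge0$ is nontrivial, and we can choose $\lambda_j>0$ with $T(w_j)=1$.

By Lemma~\ref{bound}(i), $\cL w_j\le0$ in $O_{4/j}$, and the sequence is eventually bounded in $L^\infty\cap W^{s,p}$ on every open set compactly contained in $\Rn\setminus\{0\}$. So a subsequence converges a.e.\ to some $\Phi\ge0$. Fix a small $\delta$. For large $j$, Lemmas~\ref{decay} and \ref{tight} give
$$\sup_{O_\delta}w_j\le C(\delta),\qquad \int_{\Rn\setminus O_\delta}w_j^{p-1}\varrho\le C\delta^\nu.$$
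Hence $T(w_j-\Phi)\to0$, $T(\Phi)=1$, and $\Phi$ is bounded in $O_1$. By Lemma~\ref{bound}(ii), $\Phi\in\cH(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For some $\kappa>0$, the cone $\cC$ satisfies \eqref{E} and \eqref{I} for all $r>0$. Theorem~\ref{T3}(i), in both of its forms, provides $\Phi^\pm$ and the two uniqueness statements. By uniqueness, $\Phi^\pm(rx)=\lambda^\pm(r)\Phi^\pm(x)$ for all $r>0$. The functions $\lambda^\pm$ are positive, continuous and multiplicative, so $\lambda^\pm(r)=r^{-\beta^\pm}$. Lemma~\ref{decay} gives $\beta^-<0<\beta^+$. The other two bounds follow from $T(\Phi^\pm)<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}
We use the notation of Case $+$, with $\Omega=\cC$ and a fixed choice of $Q\subset Q'$. We write $\Phi=\Phi^+$ and $\beta=\beta^+$, and normalize $T(\Phi)=1$. Then $\Phi\ge c$ in $Q'$, and $\Phi\le C|x|^{-\beta}$. Note that
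\begin{equation}\label{crit}
\beta q^*=\beta(p-1)+sp.
\end{equation}
The first lemma reduces the problem to the critical exponent and to a function with finite energy near the lateral boundary.

\begin{lemma}\label{reduce}
Let $0<q\le q^*$ and $R>0$, and let $u\ge0$, $u\not\equiv0$, satisfy \eqref{LE}. Then there is $w\in X(\Rn)$ with $w\ge0$, $w\not\equiv0$ and
\begin{equation}\label{wineq}
\cL w\ge\min\{w,1\}^{q^*}\quad\text{in }\ \cC\cap O_R.
\end{equation}
Moreover, any such $w$ satisfies
\begin{equation}\label{upper}
T(w^t)\le Ct^{-\beta}\quad\text{for all large }t.
\end{equation}
\end{lemma}
\begin{proof}
Let $f=\min\{u,1\}^{q^*}$. Then $f\le u^q$, and $f>0$ in $\cC\cap O_R$ by Lemma~\ref{pos}. Exhaust $\cC\cap O_R$ by increasing open sets $D_j\Subset\cC\cap O_R$, and let $w_j\in W_0^{s,p}(D_j)$ solve $\cL w_j=f$ in $D_j$. Lemma~\ref{comp} gives $0\le w_j\le w_{j+1}\le u$. By Lemma~\ref{bound} with $U=\Rn$, the limit $w$ lies in $X(\Rn)$ and solves $\cL w=f$ in $\cC\cap O_R$. So $w\not\equiv0$, and \eqref{wineq} follows from $w\le u$.

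Let $t\ge2R$ and $\tau=T(w^t)$. Lemma~\ref{pos} gives $w^t\ge c\tau$ in $Q'$. Hence $\cL w^t\ge ct^{sp}\min\{\tau,1\}^{q^*}$ in $Q'$. A second use of Lemma~\ref{pos} bounds $w^t$ from below in $Q$, and so
$$\tau^{p-1}\ge ct^{sp}\min\{\tau,1\}^{q^*}.$$
On the other hand, $t^{-sp}\tau^{p-1}=\int w^{p-1}(t+|y|)^{-N-sp}\,dy\to0$ as $t\to\infty$. Therefore $\tau\le1$ for large $t$, and then $\tau^{q^*-p+1}\le Ct^{-sp}$. By \eqref{crit}, this is \eqref{upper}.
\end{proof}

Next we move the exponent of the lower bound off the fixed point $\beta$.

\begin{lemma}\label{improve}
Let $w$ be as in Lemma~\ref{reduce}. There are $c,\sigma,r_0>0$ such that $w\ge c|x|^\sigma\Phi$ in $O_{r_0}$.
\end{lemma}
\begin{proof}
Take $t=2R$. By Lemma~\ref{pos}, $w^t$ is bounded from below in $Q$. Lemma~\ref{key}(a), with $\theta=0$, $u=\Phi$ and $v=w^t$, gives the first lower bound
$$w\ge m_0\Phi\quad\text{in }\ O_{r_0}$$
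for some $m_0>0$ and $r_0\ge2R$. By \eqref{upper} we may enlarge $r_0$ so that $T(w^t)\le1$ for $t\ge r_0$.

Suppose now that
\begin{equation}\label{low}
w\ge m\Phi\quad\text{in }\ O_r,\qquad\text{where }m\ge m_0\text{ and }r\ge r_0.
\end{equation}
For $t\ge4r$ put $v=t^\beta w^t/m$. By homogeneity, $v\ge\Phi$ in $O_{r/t}$, which contains $Q'$. So $w^t\ge cmt^{-\beta}$ in $Q'$, and in particular $mt^{-\beta}\le CT(w^t)\le C$. Hence $\min\{w^t,1\}\ge c_1mt^{-\beta}$ in $Q'$, with $c_1$ independent of $m$, $r$ and $t$. We insert this bound into \eqref{wineq} and use \eqref{crit}:
$$\cL v\ge t^{\beta(p-1)+sp}m^{1-p}\big(c_1mt^{-\beta}\big)^{q^*}=c_1^{q^*}m^{q^*-p+1}\ge c_1^{q^*}m_0^{q^*-p+1}=:b\quad\text{in }\ Q'.$$
Let $\delta,\eps$ be given by Lemma~\ref{key} for this $b$, and choose $t=r/\delta$. Condition (b) holds with $\theta=1$ and $u=\Phi$, so $v\ge(1+\eps)\Phi$ in $O_5$. That is, \eqref{low} holds with $(1+\eps)m$ and $5r/\delta$ in place of $m$ and $r$.

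Since $\delta$ and $\eps$ do not depend on $m$ or $r$, we can repeat this step. We obtain $w\ge(1+\eps)^nm_0\Phi$ for $|x|>(5/\delta)^nr_0$ and all $n\ge0$. The lemma follows with $\sigma=\log(1+\eps)/\log(5/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $0<q\le q^*$, and suppose that \eqref{LE} has a nontrivial nonnegative solution. We may assume $R>0$. Let $w$ be given by Lemma~\ref{reduce}. By Lemma~\ref{improve}, $w^t\ge ct^{\sigma-\beta}$ in $Q$ for large $t$. So $T(w^t)\ge ct^{\sigma-\beta}$, which contradicts \eqref{upper}.

Now let $q>q^*$, so that $\theta=\frac{sp}{\beta(q-p+1)}$ lies in $(0,1)$. Since $\Phi$ is positive and continuous in $\cC$, we have $\Phi^\theta\in X(\cC)$. Put $g(a)=(\theta a^{\theta-1})^{p-1}$. For $a>0$ and $b\ge0$, concavity gives
$$J(a^\theta-b^\theta)-g(a)J(a-b)\ge0.$$
When $b=0$, the left-hand side equals $(1-\theta^{p-1})a^{\theta(p-1)}$. Let $0\le\psi\in C_c^\infty(\cC)$. Then $\cE(\Phi,g(\Phi)\psi)=0$, and \eqref{kill} yields
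$$\cE(\Phi^\theta,\psi)=\cE(\Phi^\theta,\psi)-\cE(\Phi,g(\Phi)\psi)\ge c\int\psi\,\Phi^{\theta(p-1)}|x|^{-sp}.$$
Finally, $|x|^{-sp}\ge c\Phi^{sp/\beta}=c\Phi^{\theta(q-p+1)}$. Hence $\cL(\Phi^\theta)\ge c\Phi^{\theta q}$ in $\cC$. Since $q>p-1$, a small multiple of $\Phi^\theta$ solves \eqref{LE} with $R=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~N. Armstrong and B. Sirakov, Nonexistence of positive supersolutions of elliptic equations via the maximum principle, \emph{Comm. Partial Differential Equations} 36 (2011), 2011--2047.

\bibitem{ASS} S.~N. Armstrong, B. Sirakov and C.~K. Smart, Singular solutions of fully nonlinear elliptic equations and applications, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 345--394.

\bibitem{BB} R. Ba\~nuelos and K. Bogdan, Symmetric stable processes in cones, \emph{Potential Anal.} 21 (2004), 263--288.

\bibitem{BM} B. Barrios and M. Medina, Equivalence of weak and viscosity solutions in fractional non-homogeneous problems, \emph{Math. Ann.} 381 (2021), 1979--2012.

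\bibitem{BaBu} R.~F. Bass and K. Burdzy, A boundary Harnack principle in twisted H\"older domains, \emph{Ann. of Math.} 134 (1991), 253--276.

\bibitem{BBS} M. Bhakta, A. Biswas and A. Sen, Liouville results for supersolutions of fractional $p$-Laplacian equations with gradient nonlinearities, arXiv preprint, November 2025.

\bibitem{BQ} R. Biswas and A. Quaas, Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity, arXiv:2611.07157.

\bibitem{Bo} K. Bogdan, The boundary Harnack principle for the fractional Laplacian, \emph{Studia Math.} 123 (1997), 43--80.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions, \emph{Probab. Theory Related Fields} 140 (2008), 345--381.

\bibitem{Co} M. Cozzi, Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes, \emph{J. Funct. Anal.} 272 (2017), 4762--4837.

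\bibitem{DPQ} L.~M. Del Pezzo and A. Quaas, The fundamental solution of the fractional $p$-Laplacian, arXiv:2307.07621.

\bibitem{DS} D. De Silva and O. Savin, A short proof of boundary Harnack inequality, arXiv:1909.00062.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1279--1299.

\bibitem{GV} K. Gkikas and L. V\'eron, The spherical $p$-harmonic eigenvalue problem in non-smooth domains, arXiv:1704.01037.

\bibitem{Ha} T. Hara, Boundary Harnack principle for $p$-harmonic functions on uniform domains, arXiv:2612.00618.

\bibitem{IMS} A. Iannizzotto, S. Mosconi and M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, \emph{Rev. Mat. Iberoam.} 32 (2016), 1353--1392.

\bibitem{KLM} V. Kondratiev, V. Liskevich and V. Moroz, Positive solutions to superlinear second-order divergence type elliptic equations in cone-like domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 25--43.

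\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi and E. Lindgren, Equivalence of solutions to fractional $p$-Laplace type equations, \emph{J. Math. Pures Appl.} 132 (2019), 1--26.

\bibitem{LN} J. Lewis and K. Nystr\"om, Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains, \emph{Ann. of Math.} 172 (2010), 1907--1948.

\bibitem{LW} J. Li and Z. Wang, Strong comparison principles for the homogeneous fractional $p$-Laplace equation and applications, arXiv:2612.16154.

\bibitem{NPQ} G. Nornberg, D. dos Prazeres and A. Quaas, Fundamental solutions and critical Lane--Emden exponents for nonlinear integral operators in cones, \emph{J. Funct. Anal.} 287 (2024).

\bibitem{Ny} K. Nystr\"om, Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains, arXiv:2610.21689.

\bibitem{PV} A. Porretta and L. V\'eron, Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds, \emph{J. Eur. Math. Soc.} 11 (2009), 1285--1305.

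\bibitem{RS} X. Ros-Oton and J. Serra, The boundary Harnack principle for nonlocal elliptic operators in non-divergence form, \emph{Potential Anal.} 51 (2019), 315--331.

\bibitem{To} P. Tolksdorf, On the Dirichlet problem for quasilinear equations in domains with conical boundary points, \emph{Comm. Partial Differential Equations} 8 (1983), 773--817.

\end{thebibliography}

\end{document}
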